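\documentclass[a4paper,12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\title{Sharp Bounds on Rainbow Connection Number\\ in Terms of Minimum Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}
\maketitle

\begin{abstract}
The {\em rainbow connection number} $rc(G)$ of a connected graph $G$ is the least number of edge colours with which any two vertices can be joined by a path that repeats no colour. We prove that $rc(G)\le 3n/(\delta+1)-1$ for every connected graph of order $n$ and minimum degree $\delta$. This improves the bound $3n/(\delta+1)+3$ of Chandran, Das, Rajendraprasad and Varma \cite{CDRV} and completely answers a question of Schiermeyer \cite{Sch}. No smaller absolute constant can replace $-1$.

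For each $\delta\ge3$ and all sufficiently large $n$, we also determine the maximum of $rc(G)$ exactly. If $n=m(\delta+1)+r$ with $0\le r\le\delta$, it is $3m-3+\min\{r,2\}$, which is also the maximum diameter.
\end{abstract}

\noindent{\bf Keywords:} rainbow connection number, minimum degree, diameter, connected two-step dominating set.

\section{Introduction}

A path in an edge coloured graph is {\em rainbow} if its edges have distinct colours. A colouring in which any two vertices are joined by such a path is a {\em rainbow colouring}, and the {\em rainbow connection number} $rc(G)$ of a connected graph $G$ is the least number of colours in one. It lies between the diameter and $|G|-1$, the number of edges in a spanning tree. The parameter is due to Chartrand, Johns, McKeon and Zhang \cite{CJMZ}, who showed among other things that a cycle of length $p\ge4$ has rainbow connection number $\lceil p/2\rceil$. See \cite{LS} for a survey.

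Caro, Lev, Roditty, Tuza and Yuster \cite{CLRTY} asked how large $rc(G)$ can be when $G$ has order $n$ and minimum degree $\delta$. They proved an upper bound of order $n\ln\delta/\delta$ and described graphs with $rc(G)\ge 3(n-2)/(\delta+1)-1$. Krivelevich and Yuster \cite{KY} lowered the upper bound to $20n/\delta$. Schiermeyer \cite{Sch} proved that $rc(G)<3n/4$ for $\delta\ge3$ and asked whether $rc(G)\le 3n/(\delta+1)$ always holds. Chandran, Das, Rajendraprasad and Varma \cite{CDRV} came within an additive constant by proving $rc(G)\le 3n/(\delta+1)+3$. Later work includes a degree-sum version \cite{DL} and a short proof of an $O(n/\delta)$ bound \cite{KKS}, but we know of no better general bound than that of \cite{CDRV}.

The proof in \cite{CDRV} grows a connected two-step dominating set greedily, three vertices at a time, and colours the rest of the graph with six more colours. We keep this framework, but stop growing as soon as at most $\delta$ vertices are undominated. At that point four more colours suffice (Theorem \ref{thm:outer}). Starting from one, two or three vertices, according to the residue of $\fl{3n/(\delta+1)}$ modulo $3$, then gives the optimal additive constant (Theorem \ref{thm:main}). For the exact result (Theorem \ref{thm:exact}), we show that a large, nearly extremal graph is separated by a long chain of cliques, whose colours can be reused on both sides.

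\subsection{Preliminaries}

Graphs are finite and simple. Except in the statement of Theorem \ref{thm:main}, $\delta$ is an integer with $\delta\ge3$. Table \ref{tab} collects the notation. The function $e$ defined there is non-decreasing and satisfies $e(x+k)=e(x)+3$.

\begin{table}[ht]
\centering
\caption{Notation, for a vertex set $D$ of $G$ and an integer $x\ge0$.}\label{tab}
\medskip
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{ll}
\hline
$k$, $t$ & $k=\delta+1$ and $t=k/3$\\
$N[D]$ & Vertices in $D$ or adjacent to a vertex of $D$; $N[v]=N[\{v\}]$\\
$L(D)$ & $N[D]\setminus D$, written $L$ when $D$ is understood\\
$R(D)$ & $V(G)\setminus N[D]$, written $R$ when $D$ is understood\\
$G[D]$ & Subgraph induced by $D$\\
$e(x)$ & $3\fl{x/k}+\min\{x\bmod k,\,2\}$\\
\hline
\end{tabular}
\end{table}

\begin{defn}
A {\em core} of a connected graph $G$ is a non-empty vertex set $D$ such that $G[D]$ is connected and every vertex outside $D$ has degree at least $\delta$. It is {\em robust} if every vertex outside $D$ has at least two neighbours in $N[D]$. As in \cite{CDRV}, an edge from $v\in L$ to $D$ is called a {\em leg} of $v$.
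\end{defn}

\begin{defn}
Let $D$ be a core, and let the edges not in $G[D]$ be coloured. A {\em route} of $v\notin D$ is a rainbow path from $v$ to $D$ that meets $D$ only in its last vertex. It is an {\em $A$-route} if its colours belong to the set $A$. The colouring is an {\em outer colouring} for $D$ if every vertex outside $D$ has a route, and any two such vertices either have routes with no common colour or are joined by a rainbow path in $G-D$.
\end{defn}

A walk that repeats no colour contains a rainbow path between its ends. Hence an outer colouring with $p$ colours gives $rc(G)\le rc(G[D])+p$.

\section{Our Results}

The principal results are Theorems \ref{thm:main} and \ref{thm:exact}. They rest on the next two theorems, one about colouring outside a core and one about enlarging it.

\begin{thm}\label{thm:outer}
Let $D$ be a core of $G$.
\begin{enumerate}[$(i)$]
\item If $D$ is robust, it has an outer colouring with colours $1,\dots,5$ in which every vertex outside $D$ has a $\{1,3,4\}$-route.
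\item If $|R(D)|\le\delta$, it has an outer colouring with four colours.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:grow}
Let $D_0$ be a core with $x=|R(D_0)|\ge k$. There is a core $D\supseteq D_0$ such that either
\begin{enumerate}[$(a)$]
\item $D$ is robust and $|D\setminus D_0|\le 3\fl{x/k}-3$, or
\item $|R(D)|\le\delta$ and $|D\setminus D_0|\le e(x)-2$.
\end{enumerate}
\end{thm}

These are proved in Sections \ref{sec:outer} and \ref{sec:grow}.

\begin{rem}
Theorem \ref{thm:outer}$(i)$ and Theorem \ref{thm:grow} adapt the six-colour extension and the greedy procedure of \cite{CDRV}. The device of colouring legs according to a bipartition of $L$ also comes from that paper. Theorem \ref{thm:outer}$(ii)$ differs from the extension results there in allowing bridges outside $G[D]$.
\end{rem}

\begin{cor}\label{cor:core}
For every core $D$ of $G$,
$$rc(G)\le rc(G[D])+3\fl{|R(D)|/k}+4.$$
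\end{cor}
\begin{proof}
If $|R(D)|<k$, use Theorem \ref{thm:outer}$(ii)$. Otherwise enlarge $D$ by Theorem \ref{thm:grow}, spending one new colour on each new vertex, and then use Theorem \ref{thm:outer}. Note that $e(x)-2\le3\fl{x/k}$.
\end{proof}

\begin{thm}\label{thm:main}
Every connected graph $G$ of order $n$ and minimum degree $\delta\ge0$ satisfies
$$rc(G)\le\frac{3n}{\delta+1}-1.$$
The constant $-1$ cannot be replaced by a smaller one independent of $\delta$.
\end{thm}

Section \ref{sec:main} contains the proof and the tight examples.

\begin{rem}
Theorem \ref{thm:main} answers Schiermeyer's question for all $n$ and $\delta$. It also strengthens the theorem of Erd\H{o}s, Pach, Pollack and Tuza \cite{EPPT} that the diameter is at most $3n/(\delta+1)-1$ when $\delta\ge2$. The integer part of the bound is attained whenever $n\ge2k$ and $2\le n\bmod k<k/3$.
\end{rem}

To treat every residue we need a version of Theorem \ref{thm:outer}$(ii)$ in which the same two colours take every vertex to the core.

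\begin{thm}\label{thm:two}
There is an integer $c=c(\delta)\ge2$ with the following property. If $G$ has maximum degree less than $3k$ and $D$ is a core with $|R(D)|\le\delta$, then $D$ has an outer colouring with $c+2$ colours in which every vertex outside $D$ has a $\{1,2\}$-route.
\end{thm}

\begin{thm}\label{thm:exact}
For every $\delta\ge3$ there is $n_0(\delta)$ such that the following holds. If $n=m(\delta+1)+r\ge n_0(\delta)$, where $0\le r\le\delta$, then the maximum of $rc(G)$ over connected graphs of order $n$ and minimum degree $\delta$ is
$$3m-3+\min\{r,2\}.$$
In particular, all these graphs satisfy $rc(G)\le\frac{3(n-2)}{\delta+1}-1$.
\end{thm}

These are proved in Sections \ref{sec:two} and \ref{sec:exact}.

\begin{rem}
Thus the construction in \cite{CLRTY} is exactly optimal for large $n$. For graphs with $\delta=3$ and a cut vertex, the last inequality was proved by Schiermeyer \cite{Sch}, with no restriction on $n$. Our $n_0(\delta)$ is large, and we do not determine its least value. Some restriction is needed: for even $\delta$ there are $\delta$-regular graphs of order $2\delta+1$ with $rc(G)\ge3$ \cite[Section 1]{BBF}, whereas the formula gives $2$.
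\end{rem}

\section{Proofs}

In each construction, edges whose colour is not specified receive any colour of the palette.

\subsection{Proof of Theorem \ref{thm:outer}}\label{sec:outer}

Given a partition $L=X\cup Y$, the {\em standard colouring} gives colour $3$ to the edges between $X$ and $Y$, colour $1$ to the legs of $X$ and colour $2$ to the legs of $Y$, except that a vertex with several legs receives both $1$ and $2$ on them.

\medskip\noindent{\em Statement} (i). A robust core has an outer colouring with five colours in which every outside vertex has a $\{1,3,4\}$-route.

\begin{proof}
Take a maximum cut $X\cup Y$ of $G[L]$ and its standard colouring. Every vertex of $L$ has two legs or a neighbour across the cut. So it has a $\{1,3\}$-route and a $\{2,3\}$-route, one of which is a single leg.

For each $z\in R$ choose two neighbours $u,u'\in L$. If $u$ has a leg of colour $1$, colour $zu$ with $4$ and $zu'$ with $5$. Otherwise colour $zu$ with $5$ and $zu'$ with $4$. Every vertex outside $D$ now has a $\{1,3,4\}$-route and a $\{2,3,5\}$-route, one of which avoids colour $3$. Given two vertices, take such a route avoiding $3$ for the first, and a route of the other kind for the second.
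\end{proof}

The following notation is used here and in Section \ref{sec:two}. Suppose $|R|\le\delta$. Every vertex of $R$ then has a neighbour in $L$, and
\begin{equation}\label{eq:univ}
\text{a vertex of $R$ with only one neighbour in $L$ is adjacent to the rest of $R$.}
\end{equation}
Let $S\subseteq L$ be minimal such that every vertex of $R$ has a neighbour in $S$. For each $y\in S$, choose $z_y\in R$ whose only neighbour in $S$ is $y$. Put $R'=R\setminus\{z_y:y\in S\}$, so that
\begin{equation}\label{eq:size}
|S\cup R'|=|R|\le\delta .
\end{equation}

\noindent{\em Statement} (ii). A core with $|R|\le\delta$ has an outer colouring with four colours.

\begin{proof}
Put $W=R\cup S$ and $b=|R'|$. Then $|W|=2|R|-b\le2\delta-b$. Let $X_0$ be the set of vertices of $L\setminus S$ with a neighbour in $W$. Among partitions $L=X\cup Y$ with $X_0\subseteq X$ and $S\subseteq Y$, choose one with the most edges across. A vertex of $L\setminus(X_0\cup S)$ has no neighbour in $R$, so it has two legs or a neighbour across the partition.

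Take the standard colouring, and give colour $3$ also to the edges between $X$ and $R$. For each $z\in R$ choose a neighbour $f(z)\in S$, and give $zf(z)$ colour $4$.

Every vertex of $Y\cup R$ has a $\{2,4\}$-route. Every $x\in X$ has a $\{1\}$-route. It also has a $\{2,3,4\}$-route, which uses a second leg, or a neighbour in $Y$, or a neighbour $z\in R$ followed by $f(z)$. So every pair with a member in $X$ has routes with no common colour.

Call a vertex of $Y\cup R$ {\em exceptional} if it has no neighbour in $X$ and at most one in $D$. The other vertices of $Y\cup R$ have $\{1,3\}$-routes. It remains to join the non-adjacent pairs of exceptional vertices. Such vertices lie in $W$, and by the definition of $X_0$ all their neighbours lie in $W\cup D$. Thus $|N[z]\cap W|\ge\delta+1$ for exceptional $z\in R$, and $|N[y]\cap W|\ge\delta$ for exceptional $y\in S$.

Colour the uncoloured edges of $G[W]$ independently and uniformly at random, from $\{3,4\}$ if they join $R$ to $S$ and from $\{1,2\}$ otherwise. A non-adjacent exceptional pair {\em fails} if no rainbow path of length two joins it in $G[W]$. There are three kinds of pair.

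\smallskip{\em Pairs $y\in S$, $z\in R$.} Since $|W|\le2\delta$, they have a common neighbour in $W$. Exactly one edge of the resulting path joins $R$ to $S$, so the pair never fails.

\smallskip{\em Pairs $z,z'\in R$.} An exceptional $z_y$ is adjacent to the rest of $R$ by \eqref{eq:univ}, so $z,z'\in R'$. They have at least $2(\delta+1)-|W|\ge b+2$ common neighbours in $W$. The corresponding paths are edge-disjoint, and at most one has both edges coloured in advance. Each of the others is rainbow with probability $1/2$. The expected number of failures is therefore at most $\binom b2 2^{-b-1}\le3/16$.

\smallskip{\em Pairs $y,y'\in S$.} Apart from $z_y$ and one vertex of $D$, all neighbours of $y$ lie in $(S\cup R')\setminus\{y,y'\}$. By \eqref{eq:size}, this set has exactly $\delta-2$ elements and $y$ is adjacent to all of them. The same holds for $y'$. So the pairs of this kind are disjoint, and there are at most $\fl{\delta/2}$ of them. Each is joined by $\delta-2$ edge-disjoint paths of length two, none of which has both edges coloured in advance. The expected number of failures is at most $\fl{\delta/2}\,2^{2-\delta}\le1/2$.

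\smallskip Since $3/16+1/2<1$, some colouring has no failure.
\end{proof}

\subsection{Proof of Theorem \ref{thm:grow}}\label{sec:grow}

{\em Statement.} A core with $|R|=x\ge k$ can be made robust by adding at most $3\fl{x/k}-3$ vertices, or made to satisfy $|R|\le\delta$ by adding at most $e(x)-2$.

\begin{proof}
If $R\ne\emptyset$, some vertex of $L$ has a neighbour in $R$, and adding it to the core decreases $|R|$. Call this a {\em single addition}. If a core $D$ is not robust and $|R|\ge k$, we can decrease $|R|$ by at least $k$ with at most three new vertices, as follows.
\begin{itemize}
\item If some $v$ is at distance $3$ from $D$, add a shortest path from $v$ to $D$. This removes $N[v]$ from $R$.
\item If some $z\in R$ has exactly one neighbour in $L$, add both vertices. This removes at least $k-1$ vertices from $R$. Make a single addition if needed.
\item Otherwise some $y\in L$ has only one neighbour in $N[D]$. Adding $y$ removes at least $k-2$ vertices from $R$. Make up to two single additions.
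\end{itemize}
Write $x=ak+\rho$ with $0\le\rho<k$. Repeat this step until the core is robust, or $|R|\le\delta$, or $a-1$ steps have been made. At most $3a-3$ vertices are added, so we are done in the first two cases. Otherwise $k\le|R|\le k+\rho$. We then reach $|R|\le\delta$ with one more step, or alternatively with at most $\rho+1$ single additions. The total is at most $3a-3+\min\{3,\rho+1\}=e(x)-2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:main}

{\em Statement.} Every connected graph of order $n$ and minimum degree $\delta$ has $rc(G)\le3n/(\delta+1)-1$.

\begin{proof}
For $\delta\le2$ this follows from $rc(G)\le n-1$. Let $\delta\ge3$ and $q=\fl{n/t}\ge3$. We must show $rc(G)\le q-1$.

For $q\le4$ we colour at random, as was done for dense graphs in \cite{CLRTY}. Put $h=n-k$ and $p=k-h$, so that $n=2h+p$. There are at most $nh/2$ non-adjacent pairs, and each has at least $2\delta-(n-2)=p$ common neighbours.

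\medskip\noindent{\bf Case 1: $q=3$.} Here $2h<p$ and $n<2p$. In a uniformly random $2$-colouring, the expected number of pairs with no rainbow path is at most $(nh/2)2^{-p}<p^22^{-p-1}<1$.

\medskip\noindent{\bf Case 2: $q=4$.} Here $1\le h\le2p-1$, so $n\le5p-2$. Take a uniformly random $3$-colouring and a non-adjacent pair $u,v$. Choose $p$ common neighbours and $\delta-p=h-1$ further neighbours of $u$. For each chosen vertex $a$, take the path $uav$ if $a$ is adjacent to $v$. Otherwise take a path $uaw_av$, where $w_a$ is a common neighbour of $a$ and $v$.

These paths can share only edges at $v$. Given the colours at $v$, they are therefore rainbow independently, with probability $2/3$ or $2/9$ according to their length. So the expected number of pairs with no rainbow path is at most
$$\frac{nh}{2}\,3^{-p}\Big(\frac79\Big)^{h-1}<(5p-2)3^{-p}\le1.$$
Here we used that $h(7/9)^{h-1}$ is largest at $h=4$, where it is less than $2$.

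\medskip\noindent{\bf Case 3: $q\ge5$.} Choose $j\in\{1,2,3\}$ with $j\equiv q-1\pmod3$. Then $q\ge j+4$. Call a core $D$ an {\em $i$-seed} if $|D|\le i$ and $|N[D]|\ge(i+2)t$. Every single vertex is a $1$-seed.

Suppose there is a $j$-seed $D$. Since $n<(q+1)t$, we have $|R(D)|/k<(q-1-j)/3$, and the right side is an integer. Corollary \ref{cor:core} gives
$$rc(G)\le(j-1)+(q-4-j)+4=q-1.$$

Suppose now that there is no $j$-seed, so $j\in\{2,3\}$. Then any two vertices $u,w$ at distance $2$ have more than $t$ common neighbours. To see this, let $v$ be one. If $j=3$, the set $\{u,v,w\}$ shows that $|N[u]\cup N[w]|<5t$, whereas $|N[u]|+|N[w]|\ge6t$. If $j=2$, the sets $\{u,v\}$ and $\{v,w\}$ show that $N[u]$ and $N[w]$ each miss fewer than $t$ vertices of $N[v]$, whereas $|N[v]|\ge3t$.

Let $i<j$ be largest such that there is an $i$-seed $D$. As there is no $(i+1)$-seed, each $y\in L$ has fewer than $t$ neighbours in $R$. Hence it has more than $\delta-t>1$ neighbours in $N[D]$. A vertex at distance $3$ from $D$ would be at distance $2$ from some $y\in L$, with all their common neighbours in $R$, which is impossible. So each $z\in R$ is at distance $2$ from a vertex of $D$, and has more than $t>1$ neighbours in $L$. Thus $D$ is robust, and Theorem \ref{thm:outer}$(i)$ gives $rc(G)\le(i-1)+5\le j+3\le q-1$.
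\end{proof}

\subsubsection*{Tight Examples}

The following graphs are versions of the standard examples of large diameter; compare \cite{EPPT,CLRTY}.

\begin{example}\label{ex}
Let $n=mk+r$ with $m\ge2$ and $0\le r\le\delta$. Take a sequence of disjoint cliques and join consecutive ones completely. With $\sigma$ denoting $m-2$ repetitions of $1,\delta-1,1$, let their orders be
$$
\begin{array}{ll}
\delta,1,\ \sigma,\ 1,\delta&\text{if }r=0,\\
1,\delta,1,\ \sigma,\ 1,\delta&\text{if }r=1,\\
1,\delta,1,\ \sigma,\ 1,\delta,r-1&\text{if }r\ge2.
\end{array}
$$
The graph has order $n$, minimum degree $\delta$ and diameter $3m-3+\min\{r,2\}=e(n-k)$. For $r=2$ this gives $rc(G)\ge3n/k-1-6/k$. Letting $\delta$ grow shows that the constant in Theorem \ref{thm:main} is optimal.
\end{example}

\subsection{Proof of Theorem \ref{thm:two}}\label{sec:two}

Let $D$ be a core with $|R|\le\delta$. For a map $f$ assigning to each $z\in R$ a neighbour $f(z)\in L$, let $J$ be obtained from $G-D$ by deleting the edges $zf(z)$. Call $x\in L$ a {\em source} if it has at least two legs, or if $x\notin f(R)$ and some edge $xx'$ with $x'\in L$ lies on a cycle of $J$.

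\begin{lem}\label{lem:source}
The map $f$ can be chosen so that at most two components of $J$ are source-free, and if there are two, some edge $zf(z)$ joins them.
\end{lem}
\begin{proof}
Call the components of $G[L]$ {\em pieces}. Each lies in one component of $J$. Call a vertex of $L$ {\em thin} if it has one leg and at most one neighbour in $L$.

\medskip\noindent{\bf Case 1:} all but at most one vertex of $R$ have a neighbour in the same piece $T$.

Choose $f(z)\in T$ whenever possible. Let $Q$ be a source-free component not containing $T$. It contains at most one vertex of $f(R)$, and that vertex has degree at least $\delta-2\ge1$ in $J$. Its other vertices have degree at least $\delta-1$ in $J$. Taking $Q$ itself or a suitable end block, we find a block $B$ of $Q$ and a vertex $w$ of $B$ such that every vertex of $B-w$ has at least $\delta-1\ge2$ neighbours in $B$.

Every edge of $B$ therefore lies on a cycle. Since $B$ has no source and at most one vertex of $f(R)$, no two of its vertices in $L$ are adjacent. If $B-w$ contains a vertex of $L$, that vertex has at least $\delta-1$ neighbours in $B\cap R$. Otherwise $B-w$ consists of at least $\delta-1$ vertices of $R$. Either way $|Q\cap R|\ge\delta-1$. As $2(\delta-1)>\delta$, there is at most one such $Q$. As $\delta-1\ge2$, it contains a vertex $z$ with $f(z)\in T$.

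\medskip\noindent{\bf Case 2:} no vertex is thin.

Take $S$, $z_y$ and $R'$ as in \eqref{eq:size}, and choose $f$ with values in $S$. A source-free piece has minimum degree at least $2$. So it has a $2$-connected block containing a vertex $y$ all of whose neighbours in $L$ are in that block. The block has no source, so it lies in $S$. Then $y$ has at least $\delta-2$ neighbours in $S\cup R'$, and by \eqref{eq:size} it is adjacent to all but at most one of the other vertices of $S$. A second source-free piece would likewise contain at least three vertices of $S$, so there is none.

Hence at most one source-free component meets $L$, and if there is one, it contains a vertex $y\in S$. By \eqref{eq:univ}, a component that misses $L$ has vertex set $R$. If both exist, the edge $z_yy$ joins them.

\medskip\noindent{\bf Case 3:} neither of the above.

Every piece has at most $|R|-2\le\delta-2$ neighbours in $R$. So a thin vertex has exactly one neighbour in $L$ and exactly $\delta-2$ in $R$, and the latter are all the neighbours of its piece in $R$. Order the thin vertices. Let $f(z)$ be the first thin neighbour of $z$ if there is one, and any neighbour in $L$ otherwise.

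Since a thin vertex exists, at most two vertices of $f(R)$ are not thin. Thus every cycle of $G[L]$ contains a source. A source-free piece $T$ is consequently a tree with at least two leaves, and its leaves are its thin vertices. A vertex of $R$ with a neighbour in $T$ is adjacent to all the leaves, so it lies in the same component of $J$ as $T$. Moreover, only the first leaf of $T$ can belong to $f(R)$.

Suppose there are two source-free components. Both meet $R$, so one of them, $Q$, has $1\le|Q\cap R|\le\fl{\delta/2}\le\delta-2$. A vertex $z\in Q\cap R$ then has at least three neighbours in $L$. Those other than $f(z)$ lie in pieces contained in $Q$. If one of these pieces avoids $f(z)$, then $z$ is adjacent to two of its leaves. Otherwise all these neighbours lie in the piece of $f(z)$. In both cases $z$ has distinct neighbours $x_1,x_2\ne f(z)$ in one piece $T\subseteq Q$. The path from $x_1$ to $x_2$ in $T$ forms a cycle of $J$ with $z$. One of $x_1,x_2$ is outside $f(R)$ and is therefore a source, a contradiction.
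\end{proof}

\noindent{\em Statement.} If the maximum degree is less than $3k$ and $|R|\le\delta$, there is an outer colouring with $c(\delta)+2$ colours in which every outside vertex has a $\{1,2\}$-route.

\begin{proof}
Take $f$ from Lemma \ref{lem:source}. In each component of $J$ choose a root $o$, taking a source if possible. If there are two source-free components, take as their roots the ends of an edge $zf(z)$ joining them.

We define a set $X\subseteq L\setminus f(R)$ one component at a time. If $o$ is a source with only one leg, choose an edge $oo'$ on a cycle of $J$ with $o'\in L$, and a spanning tree of the component avoiding this edge. Put $o$ in $X$ and set $g(o)=o'$. Otherwise choose any spanning tree and leave $o$ out of $X$. For $v\ne o$, let $g(v)$ be the parent of $v$. Working away from the root, put $v$ in $X$ exactly when $v\in L\setminus f(R)$, $g(v)\in L\setminus X$, and $v\neq o'$ if $o'$ is defined. Then $g(X)$ and $f(R)$ both lie in $L\setminus X$.

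Give colour $1$ to one leg of each vertex of $L\setminus X$. Give colour $2$ to the edges $zf(z)$, $z\in R$, and $xg(x)$, $x\in X$. Every vertex outside $D$ now has a $\{1,2\}$-route. Call the remaining edges outside $G[D]$ {\em free}. Colour them greedily with new colours, so that two free edges differ whenever they lie on a common path of length at most $6\delta+5$. By the degree bound, the number of colours needed is bounded in terms of $\delta$.

From any $v\notin D$, follow parents until first reaching $X$ or the root. All edges traversed are free. For each step from $w$ to $g(w)$ other than the last, either $w\in R\cup f(R)$, or $w=o'$, or $g(w)\in R$. So there are at most $3\delta+2$ steps. If we end in $X$ or at a source, a free leg completes a route of $v$. This route shares no colour with the $\{1,2\}$-route of any other vertex.

Otherwise we end at the root of a source-free component. Two vertices of this kind are joined in $G-D$ by a path of length at most $6\delta+5$, all of whose edges are free except possibly the one between the two roots. This path is rainbow.
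\end{proof}

\subsection{Proof of Theorem \ref{thm:exact}}\label{sec:exact}

{\em Statement.} For $n\ge n_0(\delta)$, the maximum of $rc(G)$ over connected graphs of order $n$ and minimum degree $\delta$ is $e(n-k)$.

\begin{proof}
Example \ref{ex} gives the lower bound. Suppose that $rc(G)\ge e(n-k)+1$, so that $rc(G)>n/t-5$. Corollary \ref{cor:core} then implies
\begin{equation}\label{eq:slack}
|N[D]|<t\,\big(rc(G[D])+9\big)\qquad\text{for every core }D.
\end{equation}
Applied to single vertices, this shows that the maximum degree is less than $3k$. Hence the diameter $d$ of $G$ tends to infinity with $n$. Put $\ell=c+27$, with $c$ from Theorem \ref{thm:two}.

\medskip\noindent{\bf Step 1: a chain of cliques.} Let $P=p_0p_1\dots p_d$ be a shortest path between two vertices at distance $d$. For $v\in N[P]$, the set $I(v)=\{i:v\in N[p_i]\}$ lies within three consecutive integers. For $0<i<d$, let $L_i$ be the set of $v$ with $I(v)=\{i-1,i,i+1\}$. These sets are disjoint, and $p_i\in L_i$. By double counting and \eqref{eq:slack},
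\begin{equation}\label{eq:count}
\sum_{i=0}^d\big(|N[p_i]|-k\big)+\sum_{v\in N[P]}\big(3-|I(v)|\big)=3|N[P]|-k(d+1)<8k.
\end{equation}
All the summands are non-negative. Call $i$ {\em irregular} if $|N[p_i]|>k$ or some $v\in N[p_i]$ has $|I(v)|<3$. By \eqref{eq:count}, fewer than $16k$ indices are irregular.

Call $i$ {\em leaky} if some $u_i\in L_i$ has a neighbour outside $N[P]$. Such a $u_i$ is not on $P$. Form $D$ by adding to $P$ one $u_i$ for each leaky $i$. Giving colour $i$ to $p_ip_{i+1}$, and to $u_ip_i$ and $u_ip_{i+1}$ when $i$ is leaky, shows that $rc(G[D])\le d$. Since $|N[P]|\ge t(d+1)$ by \eqref{eq:count}, inequality \eqref{eq:slack} gives $|N[D]\setminus N[P]|<8t$. By the degree bound, fewer than $8k^2$ indices are leaky.

For large $n$ there are thus $\ell+4$ consecutive indices strictly between $0$ and $d$ that are neither irregular nor leaky. Shift the numbering so that they are $-1,\dots,\ell+2$. We claim that
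\begin{equation}\label{eq:chain}
N[v]=L_{i-1}\cup L_i\cup L_{i+1}\ \text{ and }\ |N[v]|=k\qquad(v\in L_i,\ 1\le i\le\ell).
\end{equation}
Let $w\in N[v]$. Then $w\in N[P]$, because $i$ is not leaky. For $j\in I(w)$, the vertex $p_j$ is within distance $3$ of both $p_{i-1}$ and $p_{i+1}$, so $|j-i|\le2$. Such a $j$ is not irregular, so $|I(w)|=3$ and $w\in L_{i-1}\cup L_i\cup L_{i+1}$. This union lies in $N[p_i]$, which has $k$ elements. As $|N[v]|\ge k$, the claim follows.

\medskip\noindent{\bf Step 2: the chain separates $G$.} Let $G'=G-(L_1\cup\dots\cup L_\ell)$. Suppose $G'$ contains a path from $L_0$ to $L_{\ell+1}$, and let $Q$ be a shortest one. By \eqref{eq:chain}, its inner vertices have all their neighbours in $G'$. A vertex of $G'$ lies in at most three of their closed neighbourhoods, so these cover at least $t(|Q|-2)$ vertices of $G'$. Also $|L_1\cup\dots\cup L_\ell|\ge k\fl{\ell/3}\ge t(\ell-2)$.

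The cycle $C$ formed by $Q$ and $p_1\dots p_\ell$ therefore has $|N[C]|\ge t(|C|-4)$. Since $rc(G[C])\le\lceil|C|/2\rceil$ by \cite{CJMZ}, inequality \eqref{eq:slack} gives $|C|<27$. This contradicts $|C|>\ell$.

Let $A$ be the union of the components of $G'$ that meet $L_0$, and let $B=V(G')\setminus A$. Then $L_{\ell+1}\subseteq B$, and every component of $G[B]$ meets $L_{\ell+1}$.

\medskip\noindent{\bf Step 3: colouring the two sides.} For $4\le s\le\ell-3$, put
$$H_s=G[A\cup L_1\cup\dots\cup L_s],\qquad H'_s=G[L_s\cup\dots\cup L_\ell\cup B].$$
Both graphs are connected, and the clique $L_s$ is a core of each. Let $x_s$ and $y_s$ be the values of $|R(L_s)|$ in $H_s$ and $H'_s$. By \eqref{eq:chain}, for indices in this range,
\begin{equation}\label{eq:xy}
x_s,y_s\ge k,\qquad x_s+y_s=n-k,\qquad x_{s+3}=x_s+k,\qquad y_{s+3}=y_s-k.
\end{equation}

We claim that $H_s$ has a rainbow colouring with at most $e(x_s)$ {\em main} colours and $c+1$ {\em spare} colours, in which every vertex reaches $L_s$ by a rainbow path of main colours. Apply Theorem \ref{thm:grow} in $H_s$ to obtain a core $D\supseteq L_s$. Choose a spanning forest of $G[D]$ with exactly one vertex of $L_s$ in each tree. Give its $|D\setminus L_s|$ edges distinct main colours, and give the edges inside $L_s$ one spare colour. This makes $G[D]$ rainbow connected.

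Use new colours outside $G[D]$. In outcome $(a)$, apply Theorem \ref{thm:outer}$(i)$ and count its colours $1,3,4$ as main. In outcome $(b)$, apply Theorem \ref{thm:two} and count its colours $1,2$ as main. This proves the claim. The same holds for $H'_s$ with $e(y_s)$ main colours.

\medskip\noindent{\bf Step 4: joining the sides.} Put
$$\lambda=\min_s\big(e(x_s)-s\big),\qquad \mu=\min_s\big(e(y_s)+s\big).$$
By \eqref{eq:xy}, both expressions have period $3$ in $s$. So $\lambda$ is attained at some $i\le6$ and $\mu$ at some $j\ge\ell-5$. In particular $j-i\ge c+1$.

For $i\le s<j$, give all edges between $L_s$ and $L_{s+1}$ a colour $\tau_s$, these colours being distinct. Colour $H_i$ and $H'_j$ as in Step 3, with disjoint new sets of main colours, and with spare colours taken from the $\tau_s$.

Two vertices of $H_i$, or two of $H'_j$, are joined within that graph. Two vertices of the same $L_s$ are adjacent. For any other pair, first take a vertex lying in $H_i$ or $H'_j$ to $L_i$ or $L_j$ by main colours. Then go directly along the chain, using each $\tau_s$ at most once. Hence
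$$rc(G)\le e(x_i)+(j-i)+e(y_j)=\lambda+\mu.$$

Finally choose $s\in\{4,5,6\}$ with $\lambda+s$ divisible by $3$. Since $\lambda+s\le e(x_s)\le3\fl{x_s/k}+2$, we have $\lambda+s\le3\fl{x_s/k}$. Also $\mu-s\le e(y_s)$. Therefore
$$rc(G)\le3\fl{x_s/k}+e(y_s)=e\big(k\fl{x_s/k}+y_s\big)\le e(n-k),$$
contrary to our assumption. The last assertion of the theorem follows because $\min\{r,2\}-2\le3(r-2)/k$ for every $r\ge0$.
\end{proof}

\end{document}
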